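# The pairing of Lagrangian cobordisms with the Fukaya category, by restriction to faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tanaka's theorem that the ∞-category of Lagrangian cobordisms maps to modules over the Fukaya category. We attach one Floer module to each higher cobordism. By Stokes' theorem it restricts strictly to the modules of the faces, and by a displacement argument the restriction to the first vertex is an equivalence. All higher coherences then follow formally. The proof covers the wrapped, compact and partially wrapped cases together.

## 1. Introduction

Let $M$ be a Liouville manifold and $\Lambda\subset M$ a subset. Nadler and Tanaka [NT] defined an ∞-category $\mathrm{Lag}_\Lambda(M)$. Its objects are branes in $M\times T^*\mathbb R^n$, $n\ge0$, and its simplices are higher Lagrangian cobordisms that are non-characteristic for $\Lambda$. Tanaka [T, Theorems 1.1 and 1.2] constructed functors
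$$\mathrm{Lag}_M(M)\to \mathrm{Mod}\,\mathcal W(M),\qquad \mathrm{Lag}_{\mathrm{sk}\,M}(M)\to \mathrm{Mod}\,\mathcal W^{\mathrm{cpt}}(M),$$
sending $L$ to the wrapped Floer module $CW^*(-\times\mathbb R^n,L)$.

To my knowledge, his is the only proof. Biran and Cornea [BC], and Bosshard [Bo] in the non-compact case, obtain cone decompositions in the derived Fukaya category from cobordisms, but not this ∞-functor.

**Theorem.** *Let $\mathfrak f\subset\partial_\infty M$ be closed, and let $\Lambda$ be the set of points of $M$ that do not tend to $\mathfrak f$ under the Liouville flow. There is a functor of ∞-categories*
$$\Xi:\mathrm{Lag}_\Lambda(M)\to\mathrm{Mod}\,\mathcal W(M,\mathfrak f)$$
*sending a brane $L\subset M\times T^*\mathbb R^n$ to $CW^*(-\times\mathbb R^n,L)$.*

Coefficients and gradings are in $\mathbb Z$. Tanaka's theorems are the cases $\mathfrak f=\varnothing$ and $\mathfrak f=\partial_\infty M$. The other cases give partially wrapped pairings of the kind asked for in [T, Remark 1.5].

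**What is new.** The main contribution is the proof. Tanaka writes down simplices of the dg nerve explicitly. He rebuilds each cobordism by iterated rotations (the "$B$ construction"), tests it against staircases of curves, and determines the moduli of planar polygons that these curves bound. He then computes the map of an identity cobordism, checks the nerve relation case by case, and repairs degeneracies using [T2]. We replace these steps by three observations.

1. An $N$-simplex $\sigma$ pulls back to an explicit cubical complex on which every face $d_j\sigma$ is a coordinate slice. Stokes' theorem shows that the Floer module $\Gamma(\sigma)$ has each $\Gamma(d_j\sigma)$ as a strict quotient (§§4–5).
2. This complex collapses to its first vertex, and each step removes a displaceable piece. So restriction to the first vertex is an equivalence (§6).
3. Such a system of restriction maps determines an ∞-functor (§3).

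A cobordism $Y$ from $L_0$ to $L_1$ thus acts by the zigzag $\Gamma(L_0)\xleftarrow{\sim}\Gamma(Y)\to\Gamma(L_1)$. We do not compare this with Tanaka's chain-level formulas, which are not part of his statements.

## 2. Definitions and standard tools

As in [T], $M$ has non-empty contact boundary and carries the background data for gradings and signs. A *brane* is a properly embedded exact Lagrangian, conical outside a compact set, with a grading and a relative Spin (or Pin) structure. Cotangent bundles carry the form $p\,dq$. If $q$ is a base coordinate, $p$ denotes its momentum. A brane is *constant in $q$* over a region if there it is the product of the zero section in $q$ with a brane in the other variables, called its *slice*.

### 2.1. Cobordisms

We follow [T, §§5.1–5.3]. Give the prism $P_N=[0,1]^{N-1}\times[0,N]$ coordinates $s_1,\dots,s_{N-1},t$, and put $s_0=s_N=1$. The prism $P_0$ is a point. An $N$-simplex at level $n$ is a brane
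$$Y\subset M\times T^*\mathbb R^n\times T^*P_N$$
with bounded image in $\mathbb R^n$ and the following properties.

* **(L1)** For $0<i<N$, $Y$ is constant in $s_i$ near $s_i=0$ and near $s_i=1$. For $0\le i\le N$, it is constant in $t$ near $\{s_i=1,\ t=i\}$.
* **(L2)** For $0<i<N$, the slice $s_i=0$ is the face $d_iY$. For $0\le i\le N$, on the slice $s_i=1$, the part $t\le i$ is the face $Y_{0\dots i}$, constant in the $s_j$ with $j>i$. The part $t\ge i$ is the face $Y_{i\dots N}$, constant in the $s_j$ with $j<i$.
* **(L3)** There are a neighbourhood $\mathcal N$ of $\Lambda$ and $\varepsilon,T>0$ such that no point of $Y$ has $m\in\mathcal N$, $|\eta|<\varepsilon$ and $\tau<-T$. Here $m$ is the $M$-component, $\eta$ is the momentum in $T^*\mathbb R^n$, and $\tau$ is the momentum of $t$.

Degenerate edges are constant cobordisms. The simplicial set $\mathrm{Lag}_\Lambda(M)$ is the union over $n$ along the stabilizations $Y\mapsto Y\times T_0^*\mathbb R$.

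Faces are identified with standard prisms by relabelling the $s_i$ and reparametrizing time, possibly depending on $s$. These identifications compose correctly and respect the collars. That is, they are translations near the marked times, and are independent of the $s_j$ wherever (L1) and (L2) require constancy. (Such a system exists by induction, since increasing reparametrizations form a convex set.) As in [T], we suppress them. The conditions imposed below are invariant under them.

### 2.2. The wrapped category

No model of $\mathcal W$ is fixed in [T, §5.5]. We use the localization model of Abouzaid–Seidel and Ganatra–Pardon–Shende [GPS1, §3.5; GPS2, §2]. See [Sy] for its comparison with quadratic Hamiltonians.

A *test brane* is a brane in $M$ disjoint from $\mathfrak f$ at infinity. Lagrangians are in *general position* if they are pairwise transverse and disjoint at infinity, and have no triple points. Choose a sequence of test branes in general position such that every test brane is a $C^\infty$ limit of a subsequence. Order its terms by index.

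The directed $A_\infty$-category $\mathcal O$ has $\mathcal O(X,X')=CF^*(X,X')$ for $X>X'$, has $\mathcal O(X,X)=\mathbb Z\cdot1$, and has no other morphisms. Its operations count holomorphic polygons for cylindrical almost complex structures. The category $\mathcal W=\mathcal W(M,\mathfrak f)$ is its localization at the continuation elements. It contains $\mathcal O$, and its morphism complexes are free over $\mathbb Z$. We write $\mathrm{Mod}\,\mathcal W$ for the dg nerve of the category of contravariant $A_\infty$-modules.

A *wrapping sequence* for $Z\in\mathcal O$ is a sequence $Z=Z_0<Z_1<\cdots$ joined by isotopies that are positive at infinity, and cofinal among such isotopies avoiding $\mathfrak f$. Positivity is an open condition. So, by density, we may choose the $Z_i$, $i\geq 1$, successively in any prescribed open dense sets of test branes.

We use one fact about the localization [GPS1, Lemma 3.37 and Proposition 3.39; GPS2, §2]. For $X\in\mathcal O$, the natural maps
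$$\varinjlim_i H\mathcal O(Z_i,X)\longrightarrow\varinjlim_i H\mathcal W(Z_i,X)\longleftarrow H\mathcal W(Z,X)\tag{1}$$
are isomorphisms.

In this model, $CW^*(-\times\mathbb R^n,L)$ is the Floer module $CF^*(-\times\mathbb R^n,L)$ induced from $\mathcal O$ to $\mathcal W$. It is given by formula (4) below with $N=0$. Its cohomology at $Z$ is $\varinjlim HF^*(Z_i\times\mathbb R^n,L)$, so wrapping takes place in $M$, as in [T, §2.2].

### 2.3. Analysis

For discs confined to a compact set, we use the standard compactness, gluing, transversality and orientation theory for exact Lagrangians [Se, §§8–12; AS]. This includes corners on clean intersections [Po; FOOO].

We also use *monotonicity* [Si, Propositions 4.3.1 and 4.7.2]. Suppose the target and the Lagrangian boundary condition have bounded geometry, and $J$ is uniformly tame. Then there are $r_0,c>0$ such that a non-constant $J$-curve through the centre of a ball of radius $r\le r_0$, and proper in that ball, has area at least $cr^2$ in it.

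## 3. Functors from restriction maps

For a simplicial set $\mathcal C$, let $\mathsf S\mathcal C$ be the category whose objects are all simplices of $\mathcal C$. It has one arrow $\sigma\to\sigma|_K$ for each non-empty $K\subset\{0,\dots,\dim\sigma\}$. Taking first vertices defines a simplicial map $v$ from the nerve of $\mathsf S\mathcal C$ to $\mathcal C$.

The next lemma is a variant of the fact that an ∞-category is a localization of its category of simplices. The proof follows the usual pattern; see [St].

**Lemma 1.** *Let $\Gamma:\mathsf S\mathcal C\to\mathcal D$ be a functor to an ∞-category. Suppose $\Gamma$ inverts the restriction of every simplex to its first vertex, and of every degenerate edge to its last vertex. Then $\Gamma\simeq\Xi\circ v$ for a functor $\Xi:\mathcal C\to\mathcal D$ that agrees with $\Gamma$ on vertices.*

*Proof.* Call $\sigma\to\sigma|_K$ *vertical* if $\sigma$ factors through the degeneracy collapsing $\{0,\dots,k\}$ to a point, where $k=\min K$. The functor $\Gamma$ inverts vertical arrows. For $k=0$ this is two-out-of-three. For $k>0$, it inverts $\sigma\to\sigma|_{\{0,k\}}\to\sigma|_{\{k\}}$ and $\sigma|_K\to\sigma|_{\{k\}}$, and two-out-of-three applies again.

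We show that $v^*$ is an equivalence from $\mathrm{Fun}(\mathcal C,\mathcal D)$ to the ∞-category of functors $\mathsf S\mathcal C\to\mathcal D$ that invert vertical arrows. The nerve of $\mathsf S\mathcal C$ preserves colimits and monomorphisms in $\mathcal C$, and every vertical arrow comes from one in a standard simplex. So both sides turn colimits into limits and monomorphisms into isofibrations. By induction on skeleta, we may assume $\mathcal C=\Delta^n$.

Now simplices are non-decreasing sequences, and $v$ has the section $w(i)=(i,i+1,\dots,n)$. Let $m(\sigma)$ be the merge of $wv(\sigma)$ and $\sigma$, with entries of $wv(\sigma)$ placed first in case of ties. The two subsequences give natural vertical arrows $\sigma\leftarrow m(\sigma)\to wv(\sigma)$. Hence $w^*$ is inverse to $v^*$.

Finally, the values of a functor on vertices may be replaced by equivalent objects. ∎

## 4. A base on which every face is a slice

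The faces $d_0$ and $d_N$ are not slices of the prism. We correct this by adding two dummy coordinates. Put
$$B_N=\{(x_0,\dots,x_N,t)\in[0,1]^{N+1}\times\mathbb R\ :\ x_i=x_j=1\text{ for some } i\le t\le j\}.$$
Thus $B_0$ is a point, and $B_1$ is the path $(1,0,0)\to(1,1,0)\to(1,1,1)\to(0,1,1)$. The *face* $B_N\cap\{x_j=0\}$ is the same complex for the vertex set with $j$ removed.

The *walls* are the sets $\{x_i=0\}$, $\{x_i=1\}$ and $\{t=i,\ x_i=1\}$. We write each as "$q=c$", with $q=t$ in the last case.

Let $F$ be an open face of the cube on which $A=\{i:x_i=1\}$ is non-empty. The part of $B_N$ over $F$ is $F\times[\min A,\max A]$. Subdividing this interval at the points of $A$ gives the open *cells* of $B_N$.

Let $\sigma$ be an $N$-simplex with brane $Y$. Extend $Y$ slightly beyond the prism by its collars, set $s_i=x_i$ for $0<i<N$, and make it constant in $x_0$ and $x_N$. For $N=0$, make it constant in $t$ too. We obtain a Lagrangian
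$$\widetilde Y\subset V=M\times T^*Q,\qquad Q=\mathbb R^n\times U,$$
where $U$ is a neighbourhood of $B_N$, which we shrink freely. By (L1), $\widetilde Y$ is constant in $q$ near each wall $q=c$.

**Lemma 2.** *For every $0\le j\le N$, the slice of $\widetilde Y$ at $x_j=0$ is $\widetilde{d_jY}$ near the $j$th face of $B_N$.*

*Proof.* For $0<j<N$ this is (L2). A point of the face $x_0=0$ has $x_i=1$ for some $1\le i\le t$. Near this point, (L1) and (L2) identify both Lagrangians with the pullback of $Y_{i\dots N}$. The case $j=N$ is symmetric. ∎

## 5. The Floer complex of a simplex

### 5.1. Data

Fix a compatible metric on $V$ that is homogeneous at infinity for the Liouville flow, over each compact subset of $Q$. Take $TM$ and the coordinate planes $\langle\partial_q,\partial_p\rangle$ to be mutually orthogonal.

A family of compatible almost complex structures is *bounded* if its metrics are uniformly equivalent to this one over each compact subset of $Q$. We say that $J$ *splits $q$* at a point if it preserves $\langle\partial_q,\partial_p\rangle$ there. It then preserves the symplectic complement too. This is a pointwise condition, and $J$ need not be a product.

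A *datum* for $\sigma$ consists of the following.

**(D1)** A function $f$ on $Q$ with $\partial f/\partial q=q-c$ near each wall $q=c$, such that the fibrewise translate $Y^f=\widetilde Y+df$ is transverse to $M\times Q$.

Near a wall, $Y^f$ is therefore a product with the line $p=q-c$. Put $\widetilde X=X\times Q$ for a test brane $X$. Call a chain $X_0>\dots>X_d$ in $\mathcal O$ *good* if $\widetilde X_0,\dots,\widetilde X_d,Y^f$ are in general position over $B_N$.

**(D2)** For each good chain, bounded domain-dependent families $J$ for discs with boundary on $(\widetilde X_0,\dots,\widetilde X_d,Y^f)$ and, if $d\ge1$, on $(\widetilde X_0,\dots,\widetilde X_d)$. They are consistent with gluing, up to rapidly decaying terms as in [AS, §3]. We require:

* $J$ splits $q$ over a neighbourhood of each wall $q=c$;
* $J$ splits each coordinate $e_i$ of $\mathbb R^n$ where $|e_i|$ is large;
* for discs without $Y^f$, $J$ preserves $TM$, and along $M\times Q$ it restricts on $TM$ to the structure defining $\mathcal O$.

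The data of different simplices must be compatible.

**(D3)** On the slice where $x_j$ and its momentum vanish, $f$ and $J$ restrict to the datum of $d_j\sigma$. If $\sigma$ is a stabilization of $\sigma'$, then $f$ is independent of $e_n$, $J$ splits $e_n$ everywhere, and both restrict at $0\in T^*\mathbb R$ to the datum of $\sigma'$.

This makes sense by Lemma 2, since a good chain for $\sigma$ is good for its faces. Stabilization does not change the good chains.

We grade the zero section $Q$ one coordinate at a time. For $x_i$ and $t$, its crossing with the line $p=q$ has degree zero. For $e_i$, its crossing with the fibre has degree zero. Trivialize the orientation lines of these crossings once and for all.

Consider holomorphic discs $u:S\to V$ with boundary on $(\widetilde X_0,\dots,\widetilde X_d,Y^f)$. Such a disc has an input $y^+\in\widetilde X_d\cap Y^f$ and an output $y^-\in\widetilde X_0\cap Y^f$. Its other corners slide freely along the clean intersections $\{a_i\}\times Q$, where $a_i\in X_{i-1}\cap X_i$. As in [Se], the oriented boundary arc on $Y^f$ runs from $y^+$ to $y^-$.

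### 5.2. Confinement

The next lemma does the work of the open mapping arguments in [BC] and [T].

**Lemma 3.** *Let $q$ be a coordinate, $I$ an open interval, and $g$ a smooth function on $I$. Suppose that wherever $q\circ u\in I$, the structure $J$ splits $q$ and the boundary arc on $Y^f$ satisfies $p=g(q)$. Assume one of the following:*

* *$q(y^-)\le\inf I$ and $g\ge0$;*
* *$q(y^-)\ge\sup I$ and $g\le0$;*
* *$q(y^-)$ and $q(y^+)$ lie on the same side of $I$.*

*Then $q\circ u$ avoids $I$.*

*Proof.* Where $J$ splits $q$, the form $u^*(dp\wedge dq)$ is non-negative. It vanishes only where the differential of $(q,p)\circ u$ vanishes. Let $\rho\ge0$ have compact support in $I$. Since $p=0$ on each $\widetilde X_i$, Stokes' theorem gives
$$0\le\int_Su^*\big(\rho(q)\,dp\wedge dq\big)=\int_{\partial S}u^*\big(\rho(q)\,p\,dq\big)=\int_{q(y^+)}^{q(y^-)}\rho g\,dq.\tag{2}$$
In each case the right side is at most zero. So $d(q\circ u)=0$ wherever $q\circ u\in I$. Each level set with value in $I$ is thus open and closed in $S$. It is empty because $q(y^-)\notin I$. ∎

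For a cell $C$, let $V_C\subset V$ be the submanifold on which each coordinate that is constant on $C$ takes that value and has zero momentum.

**Lemma 4.**

1. *A disc with output over a cell $C$ lies in $V_C$, over a compact subset of $\mathbb R^n\times\overline C$ that depends only on the chain.*
2. *It is regular in $V$ if and only if it is regular in $V_C$, with the same index and sign.*
3. *The discs for a stabilization of $\sigma'$ are the discs for $\sigma'$, with the same regularity, index and sign.*
4. *The discs without $Y^f$ are the products of the discs defining $\mathcal O$ with points of $Q$. They are regular.*

*Proof.* (1) Apply Lemma 3 on either side of a wall $q=c$, with $g=q-c$. If $q(y^-)\le c$, then $q\circ u\le c$, and likewise for $\ge$. If $q(y^-)=c$, then $q\circ u\equiv c$. Since $J$ splits $q$, the function $p\circ u$ is then constant, hence zero.

Use this first for the walls $x_i=0$ and $x_i=1$. It gives $x_i\circ u\equiv1$ whenever $x_i=1$ on $C$. For these $i$, it then applies to the wall $t=i$. To bound $e_i\circ u$, apply Lemma 3 to intervals far beyond the image of $Y$.

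(2) The linearized operator is block triangular. Besides the operator in $V_C$, it has a block
$$\zeta\mapsto d\zeta+J\,d\zeta\, j,\qquad \zeta:S\to\mathbb R^2,$$
for each normal coordinate plane. The boundary lines are $p=0$ and $p=q$. The section $\zeta$ decays at $y^\pm$ and has free limits on $p=0$ at the other corners.

An element of the kernel has $\int\zeta^*(dp\wedge dq)=0$ by Stokes' theorem. So it is constant, hence zero. This holds for every domain-dependent compatible $J$ on $\mathbb R^2$. Deform $J$ to a constant structure. The free corners become removable, and we get the invertible translation-invariant operator on the strip. Each normal block is therefore invertible and homotopic to that operator through invertible operators. This proves the claim, including signs.

(3) The form $p\,dq$ vanishes on the zero section and on the fibre. So the last $T^*\mathbb R$-component of $u$ has zero area, and is identically $0$. Now repeat the proof of (2) with the lines $p=0$ and $q=0$.

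(4) Since $J$ preserves $TM$, the projection to $T^*Q$ has non-negative area density. Its boundary lies on the zero section, so it is constant. In the same way, the kernel of the normal operator consists of the constant vectors tangent to $Q$. Its index is $\dim Q$, so it is onto. ∎

**Lemma 5.** *For a fixed good chain, all the discs lie in a compact subset of $V$.*

*Proof.* We follow [GPS1, Proposition 3.19]. By Lemma 4, we need only treat discs with boundary on $Y^f$, and these lie over a compact subset of $Q$. Exactness bounds their energy.

Over this subset, $V$ and the conical Lagrangians $\widetilde X_i$ and $\widetilde Y$ have bounded geometry. So does $Y^f$. Indeed, the time-$a$ Liouville flow conjugates translation by $df$ to translation by $e^{-a}df$, which tends smoothly to the identity. The boundary Lagrangians are disjoint at infinity, so the same rescaling shows that the points within a given distance of two of them form a bounded set.

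Give the domains metrics whose thin parts are flat strips of width one. These metrics have uniformly bounded geometry, and every point is within bounded distance of two different boundary arcs. The graph of $u$ in $S\times V$ is holomorphic for the uniformly tame structure $j\oplus J$. Over a ball of radius two in $S$, it has bounded area. By monotonicity, its part over the concentric unit ball has bounded diameter. Hence every $u(z)$ is within bounded distance of two different boundary Lagrangians. ∎

### 5.3. Existence of data

**Lemma 6.** *All simplices admit data satisfying (D1)–(D3) for which every disc with output over $B_N$ is regular.*

*Proof.* Induct on $n$, then on $N$, then on the length of the chain.

*The function.* For a stabilization, $f$ is prescribed. Otherwise take $f_0=w(t)+\sum w(x_i)$, where $w'(q)=q-c$ near each integer $c$. The difference $f-f_0$ is prescribed on the faces, and must be constant in $q$ near each wall. Extend it constantly in $x_j$ near each face $x_j=0$, and cut it off by a function of $x$ with the same constancy near walls.

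Now treat the cells not contained in a face, in order of dimension. Over such a cell, $Y^f\cap(M\times Q)$ stays away from the boundary of the cell, because $p=q-c\ne0$ in the collars. By Sard's theorem, adding a small generic linear function, cut off in the collars, gives transversality there.

*The almost complex structures.* Polar decomposition turns metrics into compatible almost complex structures. It respects orthogonal symplectic splittings and uniform bounds, and recovers $J$ from its metric. So it suffices to construct metrics.

Our conditions say that certain off-diagonal blocks vanish on given regions. They also prescribe certain blocks on coordinate slices, on the strip-like ends, and on the boundary of the moduli space of domains. The prescriptions agree on overlaps by induction. These conditions, together with a uniform bound, are convex and locally solvable. A partition of unity therefore gives $J$.

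*Regularity.* For stabilizations, and for outputs over a face, regularity follows from induction and Lemma 4. Let $y^-$ be one of the finitely many remaining outputs, lying over a cell $C$. Near $y^-$, the part of $J$ tangent to $V_C$ is unconstrained for discs with boundary on $Y^f$. Every disc with output $y^-$ enters this region. Apart from the trivial strips, none is constant, as there are no triple points. So a generic perturbation in this region makes these discs regular in $V_C$, and hence in $V$ by Lemma 4. ∎

### 5.4. Operations and restriction

For good $X$, let $CF_\sigma(X)$ be generated by the finitely many points of $\widetilde X\cap Y^f$ over $B_N$. For each good chain, counting rigid discs gives
$$\mu^{d+1}:CF_\sigma(X_d)\otimes\mathcal O(X_{d-1},X_d)\otimes\dots\otimes\mathcal O(X_0,X_1)\to CF_\sigma(X_0).\tag{3}$$

These maps satisfy the $A_\infty$-module relations. Indeed, by Lemmas 4–6 and exactness, the one-dimensional moduli spaces are compactified by once-broken discs over $B_N$. A component without $Y^f$ is a disc of $\mathcal O$ times a point of $Q$. The matching condition at the node is transverse and determines that point. So such a component contributes exactly an operation of $\mathcal O$.

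By Lemma 4 and (D3), the discs with output over the face $x_j=0$ are exactly the discs for $d_j\sigma$. Therefore:

> The projection $CF_\sigma(X)\to CF_{d_j\sigma}(X)$ onto the generators over the $j$th face commutes strictly with the operations (3).

An iterated projection depends only on the set of deleted vertices. Stabilization changes neither the operations nor the projections.

## 6. Collapsing to the first vertex

Fix a good $X$. By Lemma 4, the generators over any closed union of cells form a quotient complex of $CF_\sigma(X)$. A locally closed union of cells $R$ therefore gives a subquotient $CF_\sigma(X;R)$.

**Lemma 7.** *Let $R=R'\times(a,b]$ be a union of cells, where $R'$ is a product of points and open intervals, and each side of $R$ lies on a wall. Let $q$ be the coordinate along $(a,b]$. Let $\Sigma$ be the set of points of $Y^f$ with $m\in X$ and with all momenta other than $p$ equal to zero.*

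*If $p$ is bounded below on $\Sigma$ over $R$, then $CF_\sigma(X;R)$ is acyclic. The same holds for $R'\times[a,b)$ if $p$ is bounded above.*

*Proof.* The second statement follows from the first by reversing $q$. By Lemma 4, we may discard the coordinate planes of the point factors of $R'$.

Choose $\delta>0$ so that $(a,a+2\delta)$ and $(b,b+2\delta)$ lie in the collars of the walls. There $J$ splits $q$, and $p>0$ on $Y^f$. So the open box $R^+=R'\times(a,b+2\delta)$ carries the same generators as $R$.

Choose $h(q)$ with $h'\ge0$ supported in $[a+\delta,b+\delta]$. Make $h'$ so large on $[a+2\delta,b]$ that
$$p+h'(q)>0\quad\text{on }\Sigma\text{ over }R^+.$$
A time-one chord of the Hamiltonian field $-h'(q)\partial_p$ from $\widetilde X$ to $Y^f$ ends at a point of $\Sigma$ with $p=-h'(q)$. Hence there are no such chords over $R^+$.

Consider the continuation maps from the Hamiltonian $0$ to $h$ and back, and the usual homotopy from their composite to the identity. Use only generators over $R^+$. Just inside each side of $R^+$ is a collar on which the normal component of Floer's equation has no Hamiltonian term. We keep $J$ split on these collars and for large $|e_i|$, and take it generic elsewhere.

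The third case of Lemma 3 confines all the strips over a compact subset of $\mathbb R^n\times R^+$. The proof of Lemma 5 also applies, because $h$ and its Hamiltonian field are bounded: the energy is bounded, and the graphs are holomorphic for uniformly tame structures. Thus the identity of $CF_\sigma(X;R)$ is homotopic to a map that factors through the zero complex. ∎

**Proposition 8.** *The restriction from $CF_\sigma(X)$ to the first vertex is a quasi-isomorphism. If $\tau$ is bounded above on $Y$, so is the restriction to the last vertex.*

*Proof.* Shrink $B_N$ to its first vertex through the closed subsets
$$B_N\ \supset\ B_N\cap\{x_0=1\}\ \supset\ \{1\}\times[0,1]^N\times\{0\}\ \supset\ \{(1,0,\dots,0)\}.$$
We divide each difference into boxes satisfying Lemma 7. Filtering by the dimension of the boxes then shows that its complex is acyclic. Since $df$ is bounded on $\widetilde Y$, the momentum bounds can be checked on $\widetilde Y$.

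The first difference is the union of the boxes $[0,1)\times C$, where $C$ is a cell of the face $x_0=0$. The momentum of $x_0$ vanishes on $\widetilde Y$.

The second is the union of the boxes $F\times(0,\max A]$, in the notation of §4, with $0\in A$. It suffices to show that $\tau$ is bounded below on $Y\cap\{m\in X,\ |\eta|\le K\}$ for each $K$. The set $\Lambda$ is flow-invariant and contains both the skeleton and the conical end of $X$. So, for some fixed time $a$, the backward Liouville flow carries $X$ into $\mathcal N$ and $\{|\eta|\le K\}$ into $\{|\eta|<\varepsilon\}$. A point of the given set with sufficiently negative $\tau$ would stay in the conical part of $Y$ during this flow. It would end with $\tau<-T$, contradicting (L3).

For the third, collapse the cube one coordinate at a time, removing boxes $C\times(0,1]$. All momenta of the $x_i$ vanish on $\widetilde Y$ at $t=0$, by (L2).

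For the last vertex, apply the same argument after reversing time and the order of the vertices. ∎

## 7. Wrapping, and proof of the theorem

Induce the operations (3) up to $\mathcal W$ by the bar construction:
$$\Gamma(\sigma)(Z)=\bigoplus_{X_0>\dots>X_d\ \mathrm{good}}CF_\sigma(X_d)\otimes\mathcal O(X_{d-1},X_d)[1]\otimes\dots\otimes\mathcal O(X_0,X_1)[1]\otimes\mathcal W(Z,X_0).\tag{4}$$
The bar differential involves only subchains, and subchains of good chains are good. So (4) is a $\mathcal W$-module. Good chains remain good on faces, so §5.4 makes $\Gamma$ a strict functor from $\mathsf S\,\mathrm{Lag}_\Lambda(M)$ to $\mathcal W$-modules.

**Lemma 9.** *For each $\sigma$ and $Z$, there is a wrapping sequence with $Z_i$ good for $i\ge1$ such that*
$$H\Gamma(\sigma)(Z)\cong\varinjlim_i H\,CF_\sigma(Z_i).$$
*The same sequence works for all faces of $\sigma$, compatibly with restriction.*

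*Proof.* First, given finitely many good chains, a test brane $X$ in a suitable open dense set can be added to each without destroying general position. Openness is clear.

For density, note that $\partial_\infty X\times Q$ and the end of $\widetilde Y$ give Legendrians in $\partial_\infty M\times T^*Q$, whose Reeb flow is that of $\partial_\infty M$. By Sard's theorem, the lengths of Reeb chords between two Legendrians form a null set. So a small Reeb push-off of $X$ separates them at infinity. By (D1), $Y^f\cap(M\times Q)$ is a manifold. A compactly supported perturbation makes $X$ transverse to its projection to $M$, which says that $\widetilde X\pitchfork Y^f$. In the same way we put $X$ in general position with the given test branes, and make it miss the finitely many points that would create triple intersections.

We can thus choose the wrapping sequence so that $Z_i$ is good and can be put in front of every good chain of objects $\le Z_{i-1}$. We do this for $\sigma$ and all its faces at once. The finite sets $O_i=\{X\le Z_{i-1}\}\cup\{Z_i\}$ increase and exhaust $\mathcal O$.

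For a covariant $\mathcal O$-module $P$, let $\Gamma_i(P)$ be the complex (4) with chains restricted to $O_i$ and with last factor $P(X_0)$. It has a finite filtration whose graded pieces are the complexes $P(X_0)$ tensored with finite free complexes. So (1) gives
$$H\Gamma(\sigma)(Z)=\varinjlim_iH\Gamma_i\big(\mathcal W(Z,-)\big)\cong\varinjlim_{i,j}H\Gamma_i\big(\mathcal O(Z_j,-)\big)=\varinjlim_iH\Gamma_i\big(\mathcal O(Z_i,-)\big).$$

In the last complex, the one-term chain $(Z_i)$ spans the subcomplex $CF_\sigma(Z_i)\otimes1$. The quotient is the cone of an isomorphism: multiplication by the unit identifies the summand of $(Z_i,X_0,\dots,X_d)$ with that of $(X_0,\dots,X_d)$. Hence the inclusion of $CF_\sigma(Z_i)$ is a quasi-isomorphism. The transition maps become multiplication by the continuation elements, and every map used commutes with restriction to faces. ∎

*Proof of the Theorem.* By Proposition 8 and Lemma 9, $\Gamma$ sends restriction to the first vertex to a quasi-isomorphism. It does the same for the last vertex of a degenerate edge, on which $\tau=0$.

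These quasi-isomorphisms are equivalences in $\mathrm{Mod}\,\mathcal W$. Indeed, the values of their cones are acyclic complexes of free abelian groups, hence contractible. The complete length filtration then shows that every morphism complex into such a cone is acyclic.

Lemma 1 now gives a functor $\Xi:\mathrm{Lag}_\Lambda(M)\to\mathrm{Mod}\,\mathcal W$ with $\Xi(L)=\Gamma(L)$.

For a vertex $L$, the base $B_0$ is a point. By Lemma 4, the operations (3) count discs in $M\times T^*\mathbb R^n$ with boundary on the $X_i\times\mathbb R^n$ and on $L$, perturbed by a small function on $\mathbb R^n$ for transversality. They form the Floer module $CF^*(-\times\mathbb R^n,L)$. So $\Gamma(L)$ is the induced module $CW^*(-\times\mathbb R^n,L)$, and Lemma 9 gives its cohomology as stated in §2.2. ∎

**Remarks.**

1. Let $n=0$ and $L\in\mathcal O$. We may use the almost complex structures of $\mathcal O$ for chains above $L$. The proof of Lemma 9 shows that these chains span a quasi-isomorphic submodule of $\Gamma(L)$. By (1), composition maps it quasi-isomorphically to $\mathcal W(-,L)$. So $\Xi(L)$ is the Yoneda module of $L$.
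2. By Proposition 8, $\Xi$ inverts every cobordism on which $\tau$ is bounded above. In particular it inverts compact cobordisms, as in [T, Corollary 1.3].

## References

[AS] M. Abouzaid and P. Seidel, *An open string analogue of Viterbo functoriality*, Geom. Topol. 14 (2010).

[BC] P. Biran and O. Cornea, *Lagrangian cobordism I*, J. Amer. Math. Soc. 26 (2013); *Lagrangian cobordism and Fukaya categories*, Geom. Funct. Anal. 24 (2014).

[Bo] V. Bosshard, *Lagrangian cobordisms in Liouville manifolds*, arXiv:2105.14821.

[FOOO] K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, *Lagrangian Intersection Floer Theory: Anomaly and Obstruction*, AMS/IP, 2009.

[GPS1] S. Ganatra, J. Pardon and V. Shende, *Covariantly functorial wrapped Floer theory on Liouville sectors*, Publ. Math. IHÉS 131 (2020).

[GPS2] S. Ganatra, J. Pardon and V. Shende, *Sectorial descent for wrapped Fukaya categories*, J. Amer. Math. Soc. 37 (2024).

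[NT] D. Nadler and H. L. Tanaka, *A stable ∞-category of Lagrangian cobordisms*, Adv. Math. 366 (2020).

[Po] M. Poźniak, *Floer homology, Novikov rings and clean intersections*, Northern California Symplectic Geometry Seminar, AMS, 1999.

[Se] P. Seidel, *Fukaya Categories and Picard–Lefschetz Theory*, EMS, 2008.

[Si] J.-C. Sikorav, *Some properties of holomorphic curves in almost complex manifolds*, in Holomorphic Curves in Symplectic Geometry, Birkhäuser, 1994.

[St] D. Stevenson, *Covariant model structures and simplicial localization*, North-West. Eur. J. Math. 3 (2017).

[Sy] Z. Sylvan, *Orlov and Viterbo functors in partially wrapped Fukaya categories*, arXiv:1908.02317.

[T] H. L. Tanaka, *The Fukaya category pairs with Lagrangian cobordisms*, arXiv:1607.04976.

[T2] H. L. Tanaka, *Functors (between ∞-categories) that aren't strictly unital*, arXiv:1606.05669.
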